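\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\Of{\mathcal{O}}
\def\A{\mathcal{A}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\rq#1{\widehat{#1}}
\def\wt#1{\widetilde{#1}}
\def\reg{{\rm reg}}
\def\an{{\rm an}}
\def\quot{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}
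\title{Abstract isomorphisms of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We ask to what extent a variety determines the reductive group actions on it.
Suppose that a normal complex variety has a quotient presentation, and that a
connected reductive group acts on it with only constant invariants. We show
that the variety is a fibre bundle over a smooth affine base, and that base,
fibre, structure group and principal bundle do not depend on the action. It
follows that two spherical varieties with complete orbits which are
isomorphic, or merely biholomorphic, are equivariantly isomorphic for a
reductive group containing the two given ones. This extends Berchtold's
isomorphism theorem for toric varieties.
\end{abstract}
\maketitle

\section*{Introduction}
A spherical variety is a normal variety with an action of a connected
reductive group $G$ such that a Borel subgroup has a dense orbit. Examples are
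toric varieties, flag varieties, symmetric varieties and normal reductive
monoids. Up to equivariant isomorphism, spherical varieties are determined by
combinatorial data, see \cite{LV} and \cite{Lo}. How much of this structure
survives if one forgets the action?

In the toric case all of it does: Berchtold \cite{Be} proved that abstractly
isomorphic toric varieties are isomorphic as toric varieties. In the spherical
case not even the group can be recovered, since both $\SL_{2n}$ and $\Sp_{2n}$
act transitively on $\PP^{2n-1}$. The most one can hope for is that two actions
become, after conjugation, parts of a single one. We prove this in the presence
of a complete orbit, and we need only the underlying complex space.

\begin{thmA}
Let $X$ and $X'$ be complex spherical varieties under $G$ and $G'$, each
containing a complete orbit. If $X$ and $X'$ are biholomorphic, then there is
an algebraic isomorphism $X\cong X'$ under which $G$ and $G'$ act through a
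common reductive subgroup of $\Aut(X)$.
\end{thmA}

Without a complete orbit this fails (Example \ref{fail}). The failure comes
entirely from smooth affine varieties:

\begin{thmB}
Every complex spherical variety $X$ is equivariantly a fibre bundle
$P\times^{L}F$, where $P$ is a principal bundle with reductive structure group
$L$ over a smooth affine spherical variety $S$. The data $(S,L,F,P)$ can be
chosen so that, up to isomorphism, they depend only on the abstract variety
$X$.
\end{thmB}

Both statements rest on our main result (Theorem \ref{mainthm}), which does
not need sphericity. It applies to all actions with only constant invariants
on normal varieties that are affine, or projective over an affine variety, or
have a finitely generated Cox ring. We also obtain a cancellation theorem, and
we show that arbitrary biholomorphic toric varieties are isomorphic as toric
varieties. We do not classify the smooth affine spherical varieties up to
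abstract isomorphism, and we do not treat positive characteristic.

For complete varieties, Theorem A follows from Mostow's conjugacy theorem
\cite{Mo}, because the connected automorphism group is algebraic. In general
this group is infinite-dimensional. The affine toric case is due to Demushkin
\cite{De} and Gubeladze \cite{Gu}, who use conjugacy of tori in algebraic
groups. From \cite{Be} we take the idea of lifting isomorphisms to quotient
presentations. Our local tools are also classical: Levi subgroups of
automorphism groups of singularities were studied by Hauser and M\"uller
\cite{HM}, and splitting off a smooth factor along vector fields goes back to
Zariski \cite{Za} and Ephraim \cite{Ep}. What we add is that the smooth factors
and the Levi subgroups fit together to a principal bundle, which is intrinsic
and determines the variety. Related results are the criterion of \cite{GHP} for
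a spherical variety to be abstractly toric, and Esparza's theorem \cite{Es}
that biholomorphic polarized Fano fibrations with matching vertices are
isomorphic.

There are four sections. Section 1 collects what we need about quotient
presentations. Section 2 contains the main theorem, its first consequences and
two examples, and Section 3 contains its proof. In Section 4 we lift
biholomorphic maps of spherical varieties and deduce Theorem A.

\section{Quotient Presentations}
We work over $\CC$. Varieties are irreducible and separated, and reductive
groups need not be connected. The letter $G$ always denotes a connected
reductive group. Only its image in the automorphism group matters, so we assume
that $G$ is the product of a torus and a simply connected semisimple group. A
variety $X$ is called non-degenerate if $\Of(X)^{*}=\CC^{*}$.

The following notion is the usual extension of the toric constructions of
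\cite{Co} and \cite{AHS}.

\begin{defi}
A {\em quotient presentation} of a normal variety $X$ is given by a finitely
generated group $\rq{M}$ of Weil divisors with the following properties:
\begin{enumerate}
\item $X$ is covered by affine open sets whose complements are supports of
effective divisors linearly equivalent to elements of $\rq{M}$;
\item the algebra $R:=\bigoplus_{D\in\rq{M}}H^{0}(X,\Of(D))$ is finitely
generated.
\end{enumerate}
\end{defi}

Set $Y:=\Spec R$ and $T:=\Hom(\rq{M},\CC^{*})$. We use the following facts from
\cite[Sections 1.3 and 1.6]{ADHL}. The variety $Y$ is normal. The relative
spectrum $\rq{X}$ of $\bigoplus_{D}\Of(D)$ is an open $T$-stable subset of $Y$,
and $q\colon\rq{X}\to X$ is a good quotient for the torus $T$. Over $X_{\reg}$
the map $q$ is a principal $T$-bundle, and the complement of
$q^{-1}(X_{\reg})$ in $Y$ has codimension at least two. We write
$Z:=Y\setminus\rq{X}$.

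An {\em isomorphism of presentations} is a biholomorphic map
$\Phi\colon Y\to Y'$ which maps $Z$ onto $Z'$ and is equivariant for an
isomorphism of algebraic groups $T\cong T'$. It is called algebraic if $\Phi$
is an isomorphism of varieties.

\begin{exam}\label{presexam}
Let $X$ be a normal variety.
\begin{enumerate}
\item If $X$ is affine, take $\rq{M}=0$. If $X$ is projective over an affine
variety, take the multiples of an ample divisor.
\item Suppose that $\Cl(X)$ and the Cox ring of $X$ are finitely generated.
Let $e$ be the exponent of the torsion subgroup of $\Cl(X)$, and choose
$\rq{M}$ mapping isomorphically onto $e\Cl(X)$. We call this the {\em canonical
presentation}. Up to algebraic isomorphism it depends only on $X$.
\end{enumerate}
\end{exam}

Let $G$ act on $X$. Every line bundle on $X_{\reg}$ is $G$-linearizable
\cite[Section 2]{KKLV}. Linearizing a basis of $\rq{M}$, we get an action of
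$\Gamma:=G\times T$ on $Y$ which preserves $Z$ and makes $q$ equivariant. We
have $\Of(Y)^{\Gamma}=\Of(X)^{G}$.

Every spherical variety has a canonical presentation. Indeed, its class group
is generated by the finitely many prime divisors stable under a Borel subgroup.
Moreover, $R$ is the algebra of functions on a spherical $\Gamma$-variety,
namely a principal $T$-bundle over $X_{\reg}$, so it is finitely generated by
\cite{Kn1}.

We say that an action {\em has constant invariants} if $\Of(X)^{G}=\CC$. We
shall use the following form of the slice theorem.

\begin{thm}[{\cite[III.1]{Lu}}]\label{luna}
Let a reductive group $\Gamma$ act on an affine variety $Y$ with constant
invariants. Let $o$ be a point of the unique closed orbit, and let $K$ be its
stabilizer. Then $K$ is reductive, and $Y\cong\Gamma\times^{K}Y_{1}$ for a
closed $K$-stable subset $Y_{1}$ containing $o$, with $\Of(Y_{1})^{K}=\CC$. If
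$Y$ is smooth, then $Y_{1}$ is a $K$-module.
\end{thm}

An action with constant invariants on $X$ is called {\em pointed} if $G$ has a
fixed point in the affine variety $\Spec\Of(X)=Y\quot T$. This holds if $X$
contains a complete orbit. By Theorem \ref{luna} it also holds if $G$ is a
torus and $X$ is non-degenerate. A variety with a pointed action is
non-degenerate: a unit is a semi-invariant which does not vanish at the fixed
point, hence an invariant.

\section{Bundle Structures}
\begin{defi}
A {\em model} $(S,L,F,P)$ of $X$ consists of a smooth affine variety $S$, a
reductive group $L$, an $L$-variety $F$ and a principal $L$-bundle $P\to S$,
together with an isomorphism $X\cong P\times^{L}F$. It is {\em adapted} to an
action of $G$ if there are a reductive subgroup $H\subset G$, an $H$-module $V$
and a homomorphism $H\to L$ such that
\[ S=G\times^{H}V,\qquad P=(G\times V)\times^{H}L, \]
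and the isomorphism $X\cong P\times^{L}F=G\times^{H}(V\times F)$ is
$G$-equivariant.
\end{defi}

Let $X$ be a normal variety with a quotient presentation and an action of $G$
with constant invariants. In Section 3 we construct from these data a model
adapted to $G$, which we call a {\em standard model}.

\begin{thm}\label{mainthm}
Let $G$ and $G'$ act with constant invariants on normal varieties $X$ and $X'$
with quotient presentations, and let $(S,L,F,P)$ and $(S',L',F',P')$ be
standard models. Suppose that the presentations are isomorphic. Then:
\begin{enumerate}
\item There are an isomorphism of algebraic groups $L\cong L'$ and an
equivariant isomorphism of varieties $F\cong F'$.
\item With this identification, there is a biholomorphic map $S\to S'$ covered
by a holomorphic isomorphism of principal bundles $P\to P'$. Both maps are
algebraic if the isomorphism of presentations is algebraic.
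\end{enumerate}
\end{thm}

In particular, given two actions with constant invariants on the same $X$, one
can conjugate the second so that both come from actions on the same principal
bundle $P$. We postpone the proof and first draw some consequences. For
spherical varieties we use the canonical presentation unless stated otherwise.
The first corollary contains Theorem B.

\begin{coro}\label{spherical}
Two spherical varieties are isomorphic as abstract varieties if and only if
their standard models are algebraically isomorphic. In such a model, $S$ is
spherical under $G$ and $F$ is spherical under the identity component $L^{0}$.
\end{coro}

\begin{proof}
An isomorphism of varieties induces an algebraic isomorphism of the canonical
presentations, so Theorem \ref{mainthm} applies. The converse is clear.

Choose a Borel subgroup $B\subset G$ such that $BH$ is open in $G$. Since $B$
has a dense orbit in $G\times^{H}(V\times F)$, it has one in $S$, and the
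connected solvable group $(B\cap H)^{0}$ has one in $F$. The image of this
group lies in a Borel subgroup of $L^{0}$.
\end{proof}

\begin{coro}\label{pointed}
Let $X$ be a normal variety with a quotient presentation and a pointed action.
Then $\Aut(X)$ has a reductive subgroup which contains a conjugate of every
connected reductive subgroup acting with constant invariants. In particular,
all maximal tori of $\Aut(X)$ with constant invariants are conjugate.
\end{coro}

\begin{proof}
The equivariant map $X\to G/H$ factors through $\Spec\Of(X)$, because $G/H$ is
affine. As there is a fixed point, $H=G$. Thus $S=V$ and $X=V\times F$, and $G$
acts through the reductive group $\GL(V)\times L$.

Let $G'$ act with constant invariants, and apply Theorem \ref{mainthm} to the
identity of $Y$. Then $S'=G'\times^{H'}V'$ is isomorphic to $V$, so $G'/H'$ is
contractible. But $G'/H'$ is homotopy equivalent to a closed manifold of real
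dimension $\dim_{\CC}G'/H'$. Hence $H'=G'$, and $X=V'\times F'$ with
$\dim V'=\dim V$. The product of a linear isomorphism $V'\cong V$ with the
equivariant isomorphism $F'\cong F$ is an automorphism of $X$. It conjugates
the image of $\GL(V')\times L'$ to that of $\GL(V)\times L$.
\end{proof}

For the two examples, let $D\subset\SL_{2}$ be the diagonal torus and set
$Q:=\SL_{2}/D$. This affine surface is homotopy equivalent to the $2$-sphere.
The first example shows that Corollary \ref{pointed} needs a pointed action.

\begin{exam}\label{fail}
For $a\ge0$ let $X_{a}:=\SL_{2}\times^{D}\CC^{2}$, where $D$ acts with weights
$a$ and $-a$. This is a spherical variety for $\SL_{2}\times(\CC^{*})^{2}$. All
$X_{a}$ are isomorphic to $Q\times\CC^{2}$. For $a\ne b$, no reductive subgroup
of $\Aut(Q\times\CC^{2})$ contains conjugates of both actions.
\end{exam}

\begin{proof}
The variety $X_{a}$ is the total space of a vector bundle $E\oplus E^{-1}$ on
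$Q$, where the line bundle $E$ is generated by two sections. The resulting
sequence $0\to E^{-1}\to\Of^{2}\to E\to0$ splits, since $Q$ is affine.

Suppose that a connected reductive group $J$ of automorphisms contains both
actions. By Theorem \ref{luna}, the variety is a homogeneous vector bundle over
the closed $J$-orbit. This orbit is homotopy equivalent to the $2$-sphere, so
it has dimension two. It is therefore the closed orbit $Q$ of each of the two
actions.

As $Q$ is not toric, $J$ acts on $Q$ through $\PGL_{2}$. The connected kernel
$J_{0}$ embeds into $\GL_{2}$, and $J=J_{0}J_{1}$ with a simple group $J_{1}$
of rank one commuting with $J_{0}$. In each action, $(\CC^{*})^{2}$ is a
maximal torus of $J_{0}$ which commutes with $\SL_{2}$. So in each action the
image of $\SL_{2}$ is $J_{1}$. Comparing the weights on a normal space of $Q$
gives $a=b$.
\end{proof}

With a singular fibre, the same twisting is visible in the abstract variety.

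\begin{exam}
Let $F=\CC^{2}/\mu_{5}$, where $\mu_{5}$ acts with weights $1$ and $2$, and let
$L$ be the torus of this toric surface. For a homomorphism
$\lambda\colon D\to L$ set $X_{\lambda}:=\SL_{2}\times^{D}F$. Then
$X_{\lambda}$ and $X_{\nu}$ are biholomorphic if and only if
$\nu=\lambda^{\pm1}$.
\end{exam}

\begin{proof}
We use $G=\SL_{2}\times L$ and the presentation $\rq{M}=0$. All vector fields
on $F$ vanish at its singular point. Automorphisms of $F$ lift to $\CC^{2}$,
and the normalizer of $\mu_{5}$ in $\GL_{2}$ is the diagonal torus. So $L$ is a
maximal reductive group of automorphisms of $F$, and it is centralized by its
normalizer. The construction of Section 3 therefore gives the standard model
$(Q,L,F,\SL_{2}\times^{D}L)$, and the identification in Theorem
\ref{mainthm}(i) is the identity on $L$.

Up to a fixed sign, the Chern class of the principal bundle is
$\lambda\in H^{2}(Q,\ZZ)\otimes\Hom(\CC^{*},L)$. Homeomorphisms of $Q$ act on
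$H^{2}(Q,\ZZ)=\ZZ$ by $\pm1$. This proves necessity, and the Weyl group of
$\SL_{2}$ gives the converse.
\end{proof}

\section{The Proof of Theorem \ref{mainthm}}
We first construct the standard model on $Y$, then describe its ingredients
without reference to $G$, and finally divide by $T$.

The first lemma recovers an affine variety from a complete local ring. An
element of a representation of a group $K$ is {\em $K$-finite} if it lies in a
finite-dimensional $K$-stable subspace.

\begin{lemma}\label{finite}
Let a reductive group $K$ act on an affine scheme $U$ of finite type, with
$\Of(U)^{K}=\CC$ and a fixed point $o$. Let $\rq{\Of}$ be the complete local
ring at $o$, with maximal ideal $\m$.
\begin{enumerate}
\item $\Of(U)$ embeds into $\rq{\Of}$ as the algebra of $K$-finite elements.
For every $K$-stable ideal $I\subset\Of(U)$ we have $I=I\rq{\Of}\cap\Of(U)$.
\item Let a reductive group $\Lambda$ act on $\rq{\Of}$, rationally on each
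$\rq{\Of}/\m^{k}$, and let $K$ act through a homomorphism $K\to\Lambda$. Then
$\Of(U)$ is also the algebra of $\Lambda$-finite elements. In particular,
$\Lambda$ acts algebraically on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel of $\Of(U)\to\rq{\Of}$ is a $K$-stable ideal. By Krull's
intersection theorem its support misses $o$. The support is closed and
$K$-stable, and $o$ is the only closed orbit, so the kernel is zero. The same
argument for $\Of(U)/I$ gives the statement about $I$.

Each isotypic component of $\Of(U)$ is a finite module over the invariants,
hence finite-dimensional. It therefore meets $\m^{k}$ trivially for large $k$.
So $\rq{\Of}$ is the direct product of these components, and the $K$-finite
elements form their direct sum.

(ii) Likewise, $\rq{\Of}$ is the direct product of its $\Lambda$-isotypic
components. Each of them lies in a finite sum of $K$-isotypic components, so it
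is finite-dimensional. Each $K$-isotypic component is finite-dimensional, so it
has non-zero projection to only finitely many $\Lambda$-isotypic ones. Thus the
two direct sums agree.
\end{proof}

Now let $X$, $G$ and the presentation be as in the theorem. By Theorem
\ref{luna} we have
\[ Y=\Gamma\times^{K}Y_{1},\qquad Z=\Gamma\times^{K}Z_{1}. \]
The slice $Y_{1}$ is normal. It is also connected, because the fixed point $o$
is its only closed $K$-orbit. Set $T_{0}:=T\cap K$, a central subgroup of $K$.

A vector field is {\em tangent} to a closed subset if it preserves the ideal of
all functions vanishing there. On a $K$-variety with a distinguished closed
subset, we call a vector field {\em admissible} if it is $T_{0}$-invariant and
tangent to that subset.

\begin{lemma}\label{split}
There are a $K$-module $V$ on which $T_{0}$ acts trivially, a normal affine
$K$-variety $W$ with a fixed point $o$, a closed $K$-stable subset
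$Z_{W}\subset W$, and a $K$-equivariant isomorphism
\[ (Y_{1},Z_{1},o)\cong(V\times W,\;V\times Z_{W},\;(0,o)), \]
such that every admissible vector field on $W$ vanishes at $o$.
\end{lemma}

\begin{proof}
The admissible vector fields on $Y_{1}$ form a rational $K$-module
$\mathfrak{a}$. Let $V\subset T_{o}Y_{1}$ be the space of their values at $o$.
Then $T_{0}$ acts trivially on $V$. Since $K$ is reductive, there is an
equivariant linear map $\sigma\colon V\to\mathfrak{a}$ with $\sigma(v)(o)=v$.
There is also an equivariant morphism $x\colon Y_{1}\to V$ with $x(o)=0$ whose
differential at $o$ is the identity on $V$. Let $W:=x^{-1}(0)$ and
$Z_{W}:=Z_{1}\cap W$, both taken as schemes.

Let $(A,\n)$ be a local Artinian $\CC$-algebra with residue field $\CC$. For
$v\in V\otimes\n$, the series $\exp\sigma(v)$ is an automorphism of
$Y_{1}\times\Spec A$ which preserves $Z_{1}\times\Spec A$. So we have a
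$K$-equivariant morphism of formal completions
\[ \rq{V}\times\rq{W}\to\rq{Y}_{1},\qquad (v,w)\mapsto\exp(\sigma(v))\,w. \]
Let $y$ be an $A$-point of $\rq{Y}_{1}$. The map
$v\mapsto x(\exp(-\sigma(v))\,y)$ has constant term in $V\otimes\n$, and its
linear term is $-\mathrm{id}$ modulo $\n$. By Hensel's lemma it has exactly one
zero in $V\otimes\n$. Hence the morphism above is bijective on $A$-points, so
it is an isomorphism. It identifies $\rq{V}\times\rq{Z}_{W}$ with $\rq{Z}_{1}$.

By Lemma \ref{finite}, $\Of(W)$ embeds into its completion. Therefore
$\Of(V\times W)$ embeds into $\rq{\Of}_{Y_{1},o}$, whose only $K$-invariants
are the constants. So Lemma \ref{finite} applies to $V\times W$ as well as to
$Y_{1}$. Passing to $K$-finite elements gives the required isomorphism. In
particular, $W$ is a normal variety and $Z_{W}$ is reduced.

An admissible vector field on $W$ defines one on $V\times W=Y_{1}$. Its value
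at $o$ lies in $V\cap T_{o}W=0$.
\end{proof}

Fix any decomposition with the properties of Lemma \ref{split}, and set
\[ \Sigma:=\Gamma\times^{K}(V\times\{o\})\subset Y. \]
The stabilizer in $T$ of every point of $\Sigma$ is $T_{0}$. In the classical
topology, $Y\to\Sigma$ is a locally trivial bundle with fibre $W$ and
transition functions in $K$. In each of the corresponding charts $U\times W$,
the set $Z$ is $U\times Z_{W}$, and $T_{0}$ acts through the second factor.

\begin{lemma}\label{core}
Consider all $T$-invariant holomorphic vector fields on $Y$ which are tangent
to $Z$. Then $\Sigma$ is the smallest non-empty closed analytic subset of $Y$
to which they are all tangent.
\end{lemma}

\begin{proof}
Let $\xi$ be such a field, and consider a chart $U\times W$. For $u\in U$, the
$W$-component of $\xi$ along $\{u\}\times W$ is a $T_{0}$-invariant holomorphic
vector field tangent to $Z_{W}$. The sheaf of holomorphic fields tangent to
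$Z_{W}$ is the analytification of the corresponding algebraic sheaf. So the
value of this component at $o$ is the value of an algebraic field tangent to
$Z_{W}$. The value is $T_{0}$-fixed, so by projecting to the invariants we may
take the algebraic field to be admissible. Hence the value is zero, and $\xi$
is tangent to $\Sigma$.

Conversely, let $C\ne\emptyset$ be a closed analytic subset to which all these
fields are tangent. Then $C$ is stable under the flows of the complete ones. In
particular it is stable under the connected group $\Gamma$, so it contains the
closed orbit $\Gamma o$. It is also stable under the translations
\[ [\gamma,v,w]\mapsto[\gamma,v+s(\gamma),w], \]
where $s$ is a $T$-invariant section of the vector bundle
$\Gamma\times^{K}V\to\Gamma/K$. Since $T_{0}$ acts trivially on $V$, these are
the sections of a vector bundle on the affine variety $\Gamma/KT$. They take
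every value at every point, so $\Sigma\subset C$.
\end{proof}

Let $\A$ be the group of automorphisms of the formal germ $\rq{W}$ at $o$ which
commute with $T_{0}$ and preserve $\rq{Z}_{W}$. For $k\ge2$ let $\A_{k}$ be its
image in the automorphism group of the scheme defined by $\m^{k}$. Thus
$\A_{2}\subset\GL(T_{o}W)$.

We use Mostow's theorem \cite{Mo}: a linear algebraic group, connected or not,
is the semidirect product of its unipotent radical and a reductive subgroup,
called a Levi subgroup. Moreover, every reductive subgroup is conjugate under
the unipotent radical to a subgroup of a given Levi subgroup.

\begin{lemma}\label{levi}
The groups $\A_{k}$ are algebraic. There is a subgroup $\Lambda\subset\A$ which
contains the image of $K$ and maps isomorphically onto a Levi subgroup of each
$\A_{k}$. Any two subgroups with the latter property are conjugate in $\A$.
\end{lemma}

\begin{proof}
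Let $B_{k}$ be the algebraic group of automorphisms of the scheme defined by
$\m^{k}$ which commute with $T_{0}$ and preserve its intersection with $Z_{W}$.
Then $\A=\varprojlim B_{k}$. For fixed $k$, the images of the $B_{j}$ in
$B_{k}$ form a descending chain of closed subgroups, so they stabilize. The
stable images form a surjective system, and hence they are the groups $\A_{k}$.
The kernel of $\A_{k+1}\to\A_{k}$ acts trivially on $\m/\m^{2}$, so it is
unipotent.

Choose a Levi subgroup $\Lambda_{2}\subset\A_{2}$ containing the image of $K$.
Given $\Lambda_{k}$, let $\Lambda_{k+1}$ be a Levi subgroup of its preimage in
$\A_{k+1}$ containing the image of $K$. It maps isomorphically onto
$\Lambda_{k}$, and we set $\Lambda:=\varprojlim\Lambda_{k}$.

Let $\Lambda'$ be a second such group, and suppose that $a_{k}\in\A_{k}$
conjugates $\Lambda'_{k}$ to $\Lambda_{k}$. Any lift of $a_{k}$ conjugates
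$\Lambda'_{k+1}$ to a Levi subgroup of the preimage of $\Lambda_{k}$. After
correcting the lift by an element of the kernel, we obtain $\Lambda_{k+1}$.
These lifts define an element of $\A$ which conjugates $\Lambda'$ to $\Lambda$.
\end{proof}

By Lemma \ref{finite}, the reductive group $\Lambda$ acts algebraically on $W$.
It preserves $Z_{W}$ and commutes with $T_{0}$. With the principal
$\Lambda$-bundle
\[ \Pi:=(\Gamma\times V)\times^{K}\Lambda\longrightarrow\Sigma \]
we have $Y=\Pi\times^{\Lambda}W$.

We now divide by $T$. Let $H:=K/T_{0}\subset G$, and let $L$ be the quotient of
$\Lambda$ by the central image of $T_{0}$. Set
\[ S:=\Sigma/T=G\times^{H}V,\qquad P:=\Pi/T=(G\times V)\times^{H}L. \]
The $T$-invariant map $\rq{X}\to S$ factors through $X$. Let $F$ be the fibre
of $X\to S$ over $[1,0]$. Its preimage in $\rq{X}$ is
$T\times^{T_{0}}(W\setminus Z_{W})$. Therefore $F$ is the good quotient
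$(W\setminus Z_{W})\quot T_{0}$, and $L$ acts on it. In the same way, the fibre
of $X\to G/H$ over the base point is $V\times F$. Thus
\[ X=G\times^{H}(V\times F)=P\times^{L}F. \]
By definition, a {\em standard model} is any model $(S,L,F,P)$ obtained in this
way.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $\Phi\colon Y\to Y'$ be an isomorphism of presentations, and identify $T$
with $T'$. Lemma \ref{core} gives $\Phi(\Sigma)=\Sigma'$. Comparing
stabilizers, we get $T_{0}=T'_{0}$. Moreover, $\Phi$ induces an isomorphism
$d\Phi$ between the normal bundles
\[ N=(\Gamma\times V)\times^{K}T_{o}W\qquad\text{and}\qquad
N'=(\Gamma'\times V')\times^{K'}T_{o}W' \]
of $\Sigma$ and $\Sigma'$.

Let $s=[\gamma,v]\in\Sigma$, and let $\iota\colon W\to Y$ be the map
$w\mapsto[\gamma,v,w]$. Choose a chart $U'\times W'$ of $Y'$ over a
neighbourhood of $\Phi(s)$. Let $r'$ be its projection to $W'$, and let
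$\iota'\colon W'\to Y'$ be the inclusion of the fibre over $\Phi(s)$. The germ
\[ \psi:=r'\circ\Phi\circ\iota\colon(W,o)\to(W',o) \]
commutes with $T_{0}$ and maps $Z_{W}$ into $Z_{W'}$. Its differential
satisfies
\begin{equation}\label{frames}
d\Phi\circ d\iota=d\iota'\circ d\psi\colon\; T_{o}W\to N'_{\Phi(s)}.
\end{equation}
In particular, $d\psi$ is bijective.

We claim that $\psi$ is an isomorphism of formal germs which identifies
$\rq{Z}_{W}$ with $\rq{Z}_{W'}$. Applying the same construction to $\Phi^{-1}$
gives a germ $\chi$ in the opposite direction. The endomorphism
$\psi^{*}\chi^{*}$ of $\rq{\Of}_{W,o}$ is surjective on the cotangent space,
hence surjective. As the ring is Noetherian, it is an automorphism. It maps the
ideal $I$ of $Z_{W}$ into itself, hence onto itself, again because the ring is
Noetherian. Likewise $\chi^{*}\psi^{*}$ is an automorphism, so $\psi^{*}$ is an
isomorphism. If $I'$ is the ideal of $Z_{W'}$, then
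\[ I=\psi^{*}\chi^{*}(I)\subset\psi^{*}(I')\subset I. \]
This proves the claim.

By Lemma \ref{levi}, we can compose one such $\psi$ with an element of $\A$ so
that it carries $\Lambda$ to $\Lambda'$. By Lemma \ref{finite}, the composite
comes from an equivariant algebraic isomorphism $W\cong W'$. This isomorphism
respects $Z_{W}$ and the action of $T_{0}$. Dividing by $T_{0}$ gives (i).

From now on we identify $W=W'$ and $\Lambda=\Lambda'$ by this isomorphism. Then
every germ $\psi$ as above defines an element of $\A$. Consider the principal
$\A_{2}$-bundle
\[ \Pi^{\sharp}:=(\Gamma\times V)\times^{K}\A_{2}\longrightarrow\Sigma. \]
It is the subbundle of the frame bundle of $N$ formed by all maps
$d\iota\circ a$ with $a\in\A_{2}$. Since $d\psi\in\A_{2}$, equation
\eqref{frames} shows that $d\Phi$ maps $\Pi^{\sharp}$ onto the corresponding
bundle over $\Sigma'$. This map commutes with $\A_{2}$ and with $T$. It is
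holomorphic, and it is algebraic if $\Phi$ is.

The quotient of $\Pi^{\sharp}$ by the unipotent radical of $\A_{2}$ is $\Pi$.
So we obtain a $T$-equivariant isomorphism $\Pi\to\Pi'$ over
$\Sigma\to\Sigma'$. Dividing by $T$ gives (ii).
\end{proof}

\section{Application to Biholomorphic Maps}
A biholomorphic map of affine varieties is already an isomorphism of the
presentations with $\rq{M}=0$. For other varieties it has to be lifted first.
We do this for spherical varieties, and obtain the following result. Its second
part contains Theorem A.

\begin{thm}\label{holo}
Let $X$ and $X'$ be non-degenerate spherical varieties under $G$ and $G'$.
\begin{enumerate}
\item $X$ and $X'$ are biholomorphic if and only if their standard models
satisfy the following: $(L,F)$ and $(L',F')$ are algebraically isomorphic, and
there is a biholomorphic map $S\to S'$ under which $P$ and $P'$ are
topologically isomorphic.
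\item Suppose that $X$ is pointed, and that $X\times\CC^{n}$ is biholomorphic
to $X'\times\CC^{n}$ for some $n\ge0$. Then there is an algebraic isomorphism
$X\cong X'$ under which $G$ and $G'$ act through a common reductive subgroup of
$\Aut(X)$.
\end{enumerate}
\end{thm}

The point is that analytic divisors on $X$ give no new divisor classes. We
prepare this with two lemmas. The first is well known, and we include the short
argument.

\begin{lemma}\label{grading}
Let $U$ be an affine spherical variety with a fixed point $o$. Then $\Of(U)$
has an invariant grading by non-negative integers with only the constants in
degree zero.
\end{lemma}

\begin{proof}
We may assume $\dim U>0$. The algebra $\Of(U)$ is a direct sum of pairwise
non-isomorphic simple modules $E_{\lambda}$. Let $C$ be the polyhedral cone
spanned by their highest weights. Call $\lambda+\mu-\nu$ a tail if
$E_{\nu}\subset E_{\lambda}E_{\mu}$. By \cite{Br} and \cite[Theorem 1.3]{Kn2},
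the cone of tails is spanned by linearly independent sums of positive roots
$\sigma_{i}$, with $(\sigma_{i},\sigma_{j})\le0$ for $i\ne j$ in a Weyl
invariant scalar product.

A divisor on the normalized blow-up of $o$ defines an invariant valuation with
centre $o$. This valuation gives a linear form which is positive on
$C\setminus\{0\}$ and non-positive on tails. Suppose that $\omega\in C$ lies in
the span of the $\sigma_{i}$. As $\omega$ is dominant,
$(\omega,\sigma_{i})\ge0$ for all $i$. Hence $\omega$ is a non-negative
combination of the $\sigma_{i}$, and the valuation forces $\omega=0$.

So some integral linear form $\ell$ vanishes on all tails and is positive on
$C\setminus\{0\}$. Give $E_{\lambda}$ the degree $\ell(\lambda)$.
\end{proof}

Let $Y$ belong to the canonical presentation of a non-degenerate spherical
variety. Then $Y$ is spherical under $\Gamma$. It is also non-degenerate: a
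unit of $R$ is homogeneous, its degree is a principal divisor, and $\rq{M}$
injects into $\Cl(X)$.

Let $\wt{Y}\to Y$ be the functorial resolution of singularities
\cite[Chapter 3]{Ko}. It is projective, it is an isomorphism over $Y_{\reg}$,
and it commutes with smooth morphisms. Hence group actions lift, and
$\wt{Y}=\Gamma\times^{K}\wt{Y}_{1}$.

\begin{lemma}\label{pic}
We have $H^{1}(\wt{Y},\ZZ)=0$, and $\Pic(\wt{Y})\to\Pic(\wt{Y}^{\an})$ is
bijective.
\end{lemma}

\begin{proof}
Say that a smooth variety has property $(*)$ if its first rational cohomology
vanishes and its second is spanned by Chern classes of algebraic line bundles.
We first show that $\wt{Y}$ has this property.

The slice $Y_{1}$ is spherical under $K^{0}$, as in Corollary \ref{spherical}.
By Lemma \ref{grading}, it carries a commuting action of $\CC^{*}$ which
contracts it to $o$. A maximal torus of $K^{0}\times\CC^{*}$ has finitely many
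fixed points in the spherical variety $\wt{Y}_{1}$. Choose a general
one-parameter subgroup of this torus which contracts $Y_{1}$. Since
$\wt{Y}_{1}$ is projective over $Y_{1}$, every point of $\wt{Y}_{1}$ has a
limit. By \cite{BB}, $\wt{Y}_{1}$ is paved by affine spaces, so it has property
$(*)$.

A non-trivial character of $\Gamma$ which is trivial on $K$ would give a
non-constant unit on $Y$. So $K^{0}$ maps onto $\Gamma/[\Gamma,\Gamma]$, and
$[\Gamma,\Gamma]$ acts transitively on $\Gamma/K^{0}$. This group is
$2$-connected. Hence $\Gamma/K^{0}$ has property $(*)$, with line bundles given
by characters of a stabilizer.

Now consider the bundle $\Gamma\times^{K^{0}}\wt{Y}_{1}\to\Gamma/K^{0}$. Every
line bundle on the fibre has a $K^{0}$-linearizable power \cite{KKLV}, and this
power extends to the total space. By the Leray spectral sequence, the total
space has property $(*)$. It is a finite \'etale cover of $\wt{Y}$, and taking
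norms gives $(*)$ for $\wt{Y}$. In particular, the torsion-free group
$H^{1}(\wt{Y},\ZZ)$ is zero.

Spherical varieties have rational singularities \cite{Po}, and $Y$ is Stein.
With \cite[XII.4.2]{SGA} this gives $H^{i}(\wt{Y}^{\an},\Of)=0$ for $i>0$.
Hence $\Pic(\wt{Y}^{\an})=H^{2}(\wt{Y},\ZZ)$. By $(*)$, every holomorphic line
bundle $E$ has a positive power which is algebraic.

If $E^{m}$ is the analytification of a line bundle $E_{1}$, then the
$\CC^{*}$-bundle of $E$ is a finite unramified cover of that of $E_{1}$. By the
Riemann existence theorem \cite[XII.5.1]{SGA}, this cover and its
$\CC^{*}$-action are algebraic. So $E$ comes from an algebraic $m$-th root of
$E_{1}$. This proves surjectivity. Taking $E$ trivial, it also shows that the
kernel is divisible. Since $\Pic(\wt{Y})$ is finitely generated, the kernel is
zero.
\end{proof}

\begin{lemma}\label{lift}
Every biholomorphic map $f\colon X\to X'$ of non-degenerate spherical varieties
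lifts to an isomorphism of their canonical presentations.
\end{lemma}

\begin{proof}
Let $\Cl(X^{\an})$ be the group of analytic Weil divisors modulo divisors of
meromorphic functions. We show first that $\Cl(X)\to\Cl(X^{\an})$ is bijective.
Set $Y^{\circ}:=q^{-1}(X_{\reg})$, an open subset of both $Y$ and $\wt{Y}$.

Let $D$ be an analytic divisor on $X$. Its pullback to $Y^{\circ}$ extends to
$Y$ by the Remmert--Stein theorem, because $Y\setminus Y^{\circ}$ has
codimension at least two. The strict transform $\wt{D}$ on $\wt{Y}$ is
$T$-invariant, so $\Of(\wt{D})$ is holomorphically $T$-linearized. By Lemma
\ref{pic} this line bundle is algebraic, so it also has an algebraic
$T$-linearization.

The two linearizations differ by a holomorphic cocycle
$c\colon T\times\wt{Y}\to\CC^{*}$. As $H^{1}(\wt{Y},\ZZ)=0$, we can write
$c=\chi e^{h}$ with a character $\chi$ and an additive cocycle $h$. Let $u(y)$
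be the mean of $h(t,y)$ over the maximal compact subgroup of $T$. Then
$h(t,y)=u(y)-u(ty)$, first for $t$ in that subgroup and then for all $t\in T$.
So after twisting the algebraic linearization by a character, the two are
isomorphic. Descending from $Y^{\circ}$, we see that $\Of(D)$ is algebraic on
$X_{\reg}$. Meromorphic functions extend from $X_{\reg}$ to $X$, so $D$ is
equivalent to an algebraic divisor.

Next let an algebraic divisor $D$ be the divisor of a meromorphic function
$\varphi$ on $X$. The pullback of $\varphi$ extends meromorphically to $Y$, and
hence to $\wt{Y}$. Its divisor on $\wt{Y}$ is algebraic, since it is supported
on the closure of $q^{-1}(D)\cap Y^{\circ}$ and on $\wt{Y}\setminus Y^{\circ}$.
By Lemma \ref{pic}, it is the divisor of a rational function $\psi$. This
function is $T$-semi-invariant, because $\Of(\wt{Y})^{*}=\CC^{*}$.

The semi-invariant holomorphic unit $\varphi/\psi$ has a logarithm, so its
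winding number along every circle orbit is zero. Hence its weight is trivial.
Thus $\psi$ is a rational function on $X$ with divisor $D$. This proves
bijectivity.

It follows that $f$ identifies $\Cl(X')$ with $\Cl(X)$, and $\rq{M}'$ with
$\rq{M}$. Corresponding basis elements define holomorphically isomorphic line
bundles on the smooth loci. So $f$ lifts to an isomorphism of principal bundles
$Y^{\circ}\to Y'^{\circ}$. This map and its inverse extend across the
complements of codimension at least two. We get an equivariant biholomorphic
map $\Phi\colon Y\to Y'$.

It remains to see that $\Phi(\rq{X})=\rq{X}'$. Let $U'$ be a Stein open subset
of an affine open subset of $X'$, and set $U:=f^{-1}(U')$. Then $q'^{-1}(U')$
is Stein. Hence the map $q^{-1}(U)\cap Y^{\circ}\to q'^{-1}(U')$ extends to the
normal space $q^{-1}(U)$. By continuity the extension is $\Phi$. Thus
$\Phi(\rq{X})\subset\rq{X}'$, and equality follows by symmetry.
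\end{proof}

\begin{proof}[Proof of Theorem \ref{holo}]
(i) The conditions are necessary by Lemma \ref{lift} and Theorem \ref{mainthm}.
Conversely, topologically isomorphic holomorphic principal bundles on a Stein
manifold are holomorphically isomorphic \cite{Gr}. The associated bundles $X$
and $X'$ are then biholomorphic.

(ii) The variety $X\times\CC^{n}$ is non-degenerate and spherical under
$G\times(\CC^{*})^{n}$. Its canonical presentation is $Y\times\CC^{n}$. In
Lemma \ref{split} we may keep $W$ and replace $V$ by $V\oplus\CC^{n}$. So it
has a standard model with base $S\times\CC^{n}$ and the same pair $(L,F)$, and
similarly for $X'$.

By (i), we have $(L,F)\cong(L',F')$, and $S\times\CC^{n}$ is biholomorphic to
$S'\times\CC^{n}$. As in the proof of Corollary \ref{pointed}, we get $S=V$,
then $S'=V'$, and $\dim V=\dim V'$. Hence
$X=V\times F\cong V'\times F'=X'$, and both groups act through
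$\GL(V)\times L$.
\end{proof}

Finally we return to toric varieties, where degenerate ones can be allowed as
well.

\begin{coro}
Biholomorphic complex toric varieties are isomorphic as toric varieties.
\end{coro}

\begin{proof}
Write the two varieties as $X\times(\CC^{*})^{r}$ and
$X'\times(\CC^{*})^{r'}$, with $X$ and $X'$ non-degenerate. The fundamental
groups of $X$ and $X'$ are finite \cite[Section 3.2]{Fu}, so $r=r'$. A
biholomorphic map lifts to the coverings defined by the torsion subgroups of
the fundamental groups. These coverings are $X\times\CC^{r}$ and
$X'\times\CC^{r}$.

By Theorem \ref{holo}(ii), we can identify $X$ with $X'$ so that both tori lie
in one reductive subgroup of $\Aut(X)$. They have dimension $\dim X$, so they
are maximal tori of this subgroup, and hence conjugate. This gives an
isomorphism $X\to X'$ which is equivariant for an isomorphism of the tori.
Composed with a suitable translation, it is toric.
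\end{proof}

\begin{thebibliography}{ADHL}
\bibitem[AHS]{AHS} A. A'Campo-Neuen, J. Hausen, S. Schr\"oer, {\em Homogeneous
coordinates and quotient presentations for toric varieties}, Math. Nachr.
{\bf 246/247}, 5--19 (2002)

\bibitem[ADHL]{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface,
{\em Cox Rings}, Cambridge University Press (2015)

\bibitem[Be]{Be} F. Berchtold, {\em Lifting of morphisms to quotient
presentations}, Manuscripta Math. {\bf 110}, 33--44 (2003)

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, {\em Some theorems on actions of
algebraic groups}, Ann. of Math. {\bf 98}, 480--497 (1973)

\bibitem[Br]{Br} M. Brion, {\em Vers une g\'en\'eralisation des espaces
sym\'etriques}, J. Algebra {\bf 134}, 115--143 (1990)

\bibitem[Co]{Co} D. A. Cox, {\em The homogeneous coordinate ring of a toric
variety}, J. Algebraic Geom. {\bf 4}, 17--50 (1995)

\bibitem[De]{De} A. S. Demushkin, {\em Combinatorial invariance of toric
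singularities}, Moscow Univ. Math. Bull. {\bf 37}, no. 2, 104--111 (1982)

\bibitem[Ep]{Ep} R. Ephraim, {\em Isosingular loci and the Cartesian product
structure of complex analytic singularities}, Trans. Amer. Math. Soc.
{\bf 241}, 357--371 (1978)

\bibitem[Es]{Es} C. Esparza, {\em Uniqueness of asymptotically conical
shrinking gradient K\"ahler--Ricci solitons}, preprint (2025)

\bibitem[Fu]{Fu} W. Fulton, {\em Introduction to Toric Varieties}, Princeton
University Press (1993)

\bibitem[GHP]{GHP} G. Gagliardi, J. Hofscheier, H. Pearson, {\em Toricness and
smoothness criteria for spherical varieties}, arXiv:2601.06376

\bibitem[Gr]{Gr} H. Grauert, {\em Analytische Faserungen \"uber
holomorph-vollst\"andigen R\"aumen}, Math. Ann. {\bf 135}, 263--273 (1958)

\bibitem[Gu]{Gu} J. Gubeladze, {\em The isomorphism problem for commutative
monoid rings}, J. Pure Appl. Algebra {\bf 129}, 35--65 (1998)

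\bibitem[HM]{HM} H. Hauser, G. M\"uller, {\em Algebraic singularities have
maximal reductive automorphism groups}, Nagoya Math. J. {\bf 113}, 181--186
(1989)

\bibitem[Kn-1]{Kn1} F. Knop, {\em \"Uber Hilberts vierzehntes Problem f\"ur
Variet\"aten mit Kompliziertheit eins}, Math. Z. {\bf 213}, 33--36 (1993)

\bibitem[Kn-2]{Kn2} F. Knop, {\em Automorphisms, root systems, and
compactifications of homogeneous varieties}, J. Amer. Math. Soc. {\bf 9},
153--174 (1996)

\bibitem[KKLV]{KKLV} F. Knop, H. Kraft, D. Luna, Th. Vust, {\em Local
properties of algebraic group actions}, DMV Seminar {\bf 13}, Birkh\"auser,
63--75 (1989)

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Lectures on Resolution of Singularities},
Princeton University Press (2007)

\bibitem[Lo]{Lo} I. Losev, {\em Uniqueness property for spherical homogeneous
spaces}, Duke Math. J. {\bf 147}, 315--343 (2009)

\bibitem[Lu]{Lu} D. Luna, {\em Slices \'etales}, M\'em. Soc. Math. France
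{\bf 33}, 81--105 (1973)

\bibitem[LV]{LV} D. Luna, Th. Vust, {\em Plongements d'espaces homog\`enes},
Comment. Math. Helv. {\bf 58}, 186--245 (1983)

\bibitem[Mo]{Mo} G. D. Mostow, {\em Fully reducible subgroups of algebraic
groups}, Amer. J. Math. {\bf 78}, 200--221 (1956)

\bibitem[Po]{Po} V. L. Popov, {\em Contraction of the actions of reductive
algebraic groups}, Math. USSR Sbornik {\bf 58}, 311--335 (1987)

\bibitem[SGA]{SGA} A. Grothendieck, {\em Rev\^etements \'etales et groupe
fondamental (SGA 1)}, Lecture Notes in Math. {\bf 224}, Springer (1971)

\bibitem[Za]{Za} O. Zariski, {\em Studies in equisingularity I}, Amer. J. Math.
{\bf 87}, 507--536 (1965)
\end{thebibliography}
\end{document}
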